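\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\sO}{\mathcal O}
\newcommand{\tn}{\otimes}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\gp}{\mathfrak p}
\newcommand{\LN}[1]{\Lambda_{\bN,#1}}
\newcommand{\LZ}[1]{\Lambda_{\bZ,#1}}
\newcommand{\LQ}[1]{\Lambda_{\bQ,#1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{subsection}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{question}{Question}
\swapnumbers
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\title{Witt vectors of semirings for every truncation set}
\author{Claude}
\date{Autonomous unpublished manuscript}

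\begin{document}

\begin{abstract}
Borger extended the big and the $p$-typical Witt vector functors from rings to semirings. We do the
same for every truncation set, compatibly with restriction and composition. The representing objects
are flat over $\bN$, and for finite truncation sets they are free modules and finitely presented
algebras. For every set of primes we also construct a comonad whose representing object is free over
$\bN$. Finally we prove two negative results: flat models with Teichm\"uller lifts do not always exist,
and over number fields other than $\bQ$ there are no models at all outside the trivial cases.
This answers two questions of Borger.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A \emph{truncation set} is a nonempty set $S$ of positive integers closed under taking divisors. It
determines a Witt vector functor $W_S$ on commutative rings, represented by a subring $\LZ{S}$ of the
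ring $\Lambda_\bZ$ of symmetric functions. All positive integers give the big Witt vectors, and the
powers of a prime $p$ give the $p$-typical ones. To extend $W_S$ to a representable functor from
semirings to semirings is to give a \emph{model} of $\LZ{S}$ over $\bN$. For example, a $\bZ$-basis
containing $1$ spans a model if the product, the two coproducts and the two counits have nonnegative
structure constants.

The two main theorems of Borger's paper \cite{B} provide models in the big case, from the monomial and
Schur bases, and in the $p$-typical case. These are closed under plethysm, so the resulting functors
are comonads. In the $p$-typical case there are also finitely presented models in each finite length.
These constructions were studied further by Borger--Grinberg \cite{BG}, and Baez--Moeller--Trimble
\cite{BMT} derived the Schur model from a categorified one. For the sets $\{1,\dots,k\}$ the natural
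candidates are the $k$-Schur functions, but they fail both for the multiplicative coproduct and for
plethysm \cite[\S10]{B}. Question 5 of \cite{B} asks whether every $\LZ{S}$ has a model, and whether the
models can be made compatible with plethysm. We know of no earlier answer. We show that both are
possible, with the freeness and finiteness of the $p$-typical case in every finite length.

\begin{thmA}
There is a family of flat models $\LN{S}\subseteq\LZ{S}$, one for each truncation set $S$, with the
following properties.
\begin{enumerate}
\item If $S\subseteq S'$, then $\LN{S}\subseteq\LN{S'}$.
\item $\LN{S}\circ\LN{S'}\subseteq\LN{SS'}$, where $SS'=\{ss'\mid s\in S,\ s'\in S'\}$.
\item If $S$ is finite, then $\LN{S}$ is a free $\bN$-module and a finitely presented $\bN$-algebra.
\end{enumerate}
\end{thmA}

So every $W_S$ extends to semirings, together with the restriction maps and the maps
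$W_{SS'}\to W_{S'}\circ W_S$. When $SS=S$, we obtain a comonad. In that case a separate construction
gives a model with a basis.

\begin{thmB}
Let $E$ be any set of primes, and let $S$ be the set of positive integers whose prime factors lie in
$E$. Then $\LZ{S}$ has a model as a composition algebra which is free as an $\bN$-module. In
particular, the $E$-typical Witt vector functor extends to a representable comonad on semirings.
\end{thmB}

For nonempty $E$, the cases treated in \cite{B} are those of one prime and of all primes. Question 8 of
\cite{B} asks about general $E$ and, beyond that, about number fields. Theorem B is the positive half
of a complete answer.

\begin{thmC}
Let $K$ be a number field, $E$ a set of maximal ideals of $\sO_K$, and $T$ a set of real embeddings
of $K$. Put $\sO_+=\{a\in\sO_K\mid \sigma(a)\geq 0\text{ for all }\sigma\in T\}$. The composition
algebra $\Lambda_{\sO_K,E}$ has a model over $\sO_+$, flat or not, if and only if $K=\bQ$ or
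$E=\emptyset$ or $T=\emptyset$.
\end{thmC}

The bases in \cite{B} are homogeneous, and ours are not. As a result our functors lack Teichm\"uller
lifts. In theorem A this loss cannot be avoided.

\begin{thmD}
If $q\geq 11$ is prime, then $\LZ{\{1,2,q\}}$ has no flat model with Teichm\"uller lifts. In
particular, no flat model of it is spanned by homogeneous elements or consists of monomial-positive
symmetric functions.
\end{thmD}

The main idea is to take the differences $\psi_p-\psi_1$ and their composites as coordinates, in place
of the power sums $\psi_n$. These differences vanish at the Witt vectors $0,1,2,\dots$. So large
multiples of them can be subtracted from a basis element without disturbing the counits, and this leaves
enough room to meet the congruence conditions at several primes at once. What does not vanish at
$0,1,2,\dots$ is handled by falling factorials. Inhomogeneous bases built from falling factorials
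appear for another purpose in the work of Orellana--Zabrocki \cite{OZ}. We also use a form of Askey's
criterion \cite{Askey} for the nonnegativity of linearization coefficients.

One point is left open. For infinite $S$, theorem A gives flatness only, and we do not claim that the
free models of theorem B fit into the family of theorem A.

\section*{Conventions}

Semirings, or $\bN$-algebras, are commutative. We write $\Lambda_\bQ=\bQ[\psi_1,\psi_2,\dots]$ and
$e=\psi_1$. The symbols $e_n,h_n,m_\lambda$ have their usual meanings \cite{Mac}, and the \emph{usual
grading} puts $\psi_n$ in degree $n$. The $\theta_n$ are defined by $\psi_n=\sum_{d\mid n}d\theta_d^{n/d}$
and freely generate the ring $\Lambda_\bZ$. We put
$$
\LQ{S}=\bQ[\psi_n\mid n\in S],\qquad \LZ{S}=\bZ[\theta_n\mid n\in S]=\Lambda_\bZ\cap\LQ{S}.
$$
For $n\in S$, let $S/n$ be the truncation set $\{m\mid mn\in S\}$.

Plethysm $f\circ u$ is defined for $f\in\Lambda_\bQ$ and $u\in\Lambda_\bQ^{\tn r}$, with $\psi_n$
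acting diagonally. The coproducts are $\Delta^+f=f\circ(e\tn1+1\tn e)$ and
$\Delta^\times f=f\circ(e\tn e)$, and they satisfy $\Delta(f\circ g)=f\circ\Delta g$. Let
$\bar f(t)\in\bQ[t]$ be the image of $f$ under $\psi_n\mapsto t$. Then $f\circ n=\bar f(n)$ for
$n\in\bZ$, and the counits are $\bar f(0)$ and $\bar f(1)$. We write $(t)_a=t(t-1)\cdots(t-a+1)$.

By \cite[3.6, 3.7]{B}, a \emph{flat model} of $\LZ{S}$ is the same as a sub-$\bN$-algebra $P$ which is
flat over $\bN$, generates $\LZ{S}$ as a group, is sent into $P\tn P$ by both coproducts, and is sent
into $\bN$ by both counits. It is a model \emph{as a composition algebra} if also $e\in P$ and
$P\circ P\subseteq P$. In that case $\Hom(P,-)$ is a comonad on semirings. An $\bN$-module is flat if
and only if it is a filtered colimit of free ones (Katsov \cite{Katsov}; see also
\cite[theorem 3.5]{BJ}).

\section{Difference coordinates and integral bases}

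\subsection{The elements $\partial_n$}
The $\bZ$-span of the $\psi_n$ is a commutative ring under composition. Define elements $\partial_n$ of
it by
$$
\partial_1=e,\qquad \partial_p=\psi_p-e\quad(p\text{ prime}),\qquad
\partial_{mn}=\partial_m\circ\partial_n .
$$
Then $\psi_n$ is $\partial_n$ plus an $\bN$-linear combination of the $\partial_d$ for proper divisors
$d$ of $n$. So $\LQ{S}=\bQ[\partial_n\mid n\in S]$. Each $\partial_n$ is primitive for $\Delta^+$. For
$n>1$ we have $\bar\partial_n=0$ and
\begin{equation}\label{eq:mult}
\Delta^\times\partial_n=\partial_n\tn e+e\tn\partial_n+
\sum_{c,d\mid n,\ c,d>1}\kappa^n_{cd}\,\partial_c\tn\partial_d,\qquad \kappa^n_{cd}\in\bN .
\end{equation}
This is clear for prime $n$ and follows in general by composing. Since
$\psi_p\circ g=g\circ(e+\partial_p)$, we also have
\begin{equation}\label{eq:diff}
\partial_p\circ g=\sum g'\cdot(g''\circ\partial_p),\qquad\text{where }\
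\Delta^+g-g\tn1=\sum g'\tn g''.
\end{equation}

\subsection{Degree and weight}
Until section \ref{sec:teich}, \emph{degree} means total degree as a polynomial in the $\partial_n$, and
\emph{leading form} refers to this degree. We also use the \emph{weight}, defined by $\wt e=1$ and
$\wt\partial_n=2$ for $n>1$. The weight of a polynomial is the largest weight of its monomials. We have
$$
\deg(f\circ g)\leq\deg f\cdot\deg g,\qquad \wt(f\circ g)\leq\wt f\cdot\wt g .
$$
The second inequality holds because $\wt(\partial_n\circ g)\leq2\deg g\leq 2\wt g$.

\begin{lemma}\label{lem:closure}
Let $P$ be a flat model, and let $B$ be a sub-$\bN$-algebra of $\Lambda_\bQ^{\tn r}$. Then the elements
$u$ such that $P\circ u\subseteq B$ form a sub-$\bN$-algebra.
\end{lemma}
\begin{proof}
The counit conditions give $0$ and $1$. If $\Delta^+f=\sum f'\tn f''$, then
$f\circ(u+v)=\sum(f'\circ u)(f''\circ v)$. The same formula with $\Delta^\times$ computes $f\circ(uv)$.
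\end{proof}

\subsection{Admissible sequences}
Put
$$
D_a=D_a^S=\prod_{p^i\in S,\ i\geq1}p^{\lfloor a/p^i\rfloor},
$$
a divisor of $a!$. For a single prime, these denominators are familiar from Amice's bases of locally
analytic functions \cite{Amice}. A sequence $(\beta_a)_{a\geq0}$ in $\LZ{S}$ is \emph{$S$-admissible}
if each $\beta_a$ has leading form $e^a/D_a^S$. Suppose that we have an $S/n$-admissible sequence
$(\beta_a^{S/n})$ for each $n\in S$. For a finitely supported vector $\ba\in\bN^S$, put
\begin{equation}\label{eq:basis}
\beta_\ba=\prod_{n\in S}\beta^{S/n}_{a_n}\circ\partial_n\in\LZ{S}.
\end{equation}
It has degree $|\ba|=\sum a_n$, and its leading form is a positive multiple of $\prod\partial_n^{a_n}$.

\begin{proposition}\label{pro:basis}
The $\beta_\ba$ form a $\bZ$-basis of $\LZ{S}$.
\end{proposition}
\begin{proof}
Fix a prime $p$, and put $R=\LZ{S}\tn\bZ_{(p)}$. By triangularity, it is enough to find a
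$\bZ_{(p)}$-basis of $R$ with the same leading forms as the $\beta_\ba$, up to units. We adapt the
presentation in \cite[8.3]{B}, which uses Joyal's generators \cite{Joyal}.

Put $d_p=(e^p-\psi_p)/p$ and $y_{n,j}=d_p^{\circ j}\circ\partial_n$, for $np^j\in S$. Then
$y_{n,j}\in\Lambda_\bZ$, and it is $(-1/p)^j\psi_{np^j}$ plus a polynomial in the $\psi_d$ for proper
divisors $d$ of $np^j$. Hence it is $\pm n\theta_{np^j}$ plus an integral polynomial in the
corresponding $\theta_d$. So the $y_{n,j}$ generate $R$, and those with $p\nmid n$ already suffice.

Give $y_{n,j}$ nominal degree $p^j$. If $np^{j+1}\in S$, then
$$
y_{n,j}^p=p\,y_{n,j+1}+d_p^{\circ j}\circ(\partial_n+\partial_{pn}).
$$
By the previous paragraph for the set $\{1,p,\dots,p^j\}$, the element $\Delta^+d_p^{\circ j}$ is a
$\bZ_{(p)}$-polynomial in the $d_p^{\circ i}\tn1$ and $1\tn d_p^{\circ i}$ with $i\leq j$. It is
homogeneous in the usual grading. So the last term above is a polynomial of nominal degree $p^j$ in the
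$y_{n,i}$ and $y_{pn,i}$. By induction on nominal degree, and then on the number of factors, $R$ is
spanned by the monomials $\prod y_{n,j}^{r_{n,j}}$ in which $r_{n,j}<p$ whenever $np^{j+1}\in S$.

These monomials correspond bijectively to the vectors $\ba$, by $a_n=\sum_jr_{n,j}p^j$. The leading
form of $y_{n,j}$ is $\partial_n^{p^j}/p^{1+p+\dots+p^{j-1}}$, and
$$
\sum_j r_{n,j}(1+p+\dots+p^{j-1})=\ord_p D^{S/n}_{a_n}.
$$
So the monomials have the required leading forms. In particular they are linearly independent.
\end{proof}

\begin{lemma}\label{lem:products}
Let $U\subseteq S$, and let $P$ be the $\bN$-span of the $\beta_\ba$ with $\ba$ supported in $U$.
Suppose that $(\beta_a^{S/n}\beta_b^{S/n})\circ\partial_n\in P$ whenever $n\in U$ and $a+b\leq d$. Then
$fg\in P$ for all $f,g\in P$ with $\deg f+\deg g\leq d$.
\end{lemma}
\begin{proof}
Use induction on $\deg f+\deg g$, and take $f=\beta_\ba$ and $g=\beta_\bb$. The factor of $fg$ at $n$
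is a positive integer multiple of $\beta^{S/n}_{a_n+b_n}\circ\partial_n$ plus an element of $P$ of lower
degree. Multiplying out, we obtain a multiple of $\beta_{\ba+\bb}$ plus products of elements of $P$ of
lower total degree.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $S$ be finite. For each $a$ there is an element $u\in\LZ{S}$ with $\wt u\leq a$ and
$\bar u=(t)_a/D_a$.
\end{lemma}
\begin{proof}
The integers $N$ for which $N(t)_a/D_a$ has such a lift form an ideal. So we may fix a prime $p$ and
work over $\bZ_{(p)}$. Let $p^k$ be the largest power of $p$ in $S$. For $r\leq p^k$ with base $p$
digits $r_j$, the element $\prod_j(d_p^{\circ j})^{r_j}$ has weight at most $r$. Its image in $\bQ[t]$
is integer-valued of degree $r$, with leading coefficient a unit times $1/r!$. Hence every
integer-valued polynomial of degree $r\leq p^k$ has a lift of weight at most $r$. Write $a=sp^k+r$ with
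$0\leq r<p^k$. Then
$$
\binom{t-sp^k}{r}\prod_{i=0}^{s-1}\binom{t-ip^k}{p^k}=\frac{(t)_a}{r!\,(p^k!)^s}
$$
has a lift of weight at most $a$, and its denominator has the same $p$-adic valuation as $D_a$.
\end{proof}

\section{A free model for every set of primes}

The purpose of this section is to prove theorem B. We first treat the set of all primes.

\subsection{The basis}
Let $u_2,u_3,\dots$ be $\bZ$-linear combinations of the $\partial_n$ with $n>1$, to be chosen later.
Write $\lambda_t(u)=\sum_i(e_i\circ u)t^i$, and define $\gamma_a\in\Lambda_\bZ$ by
$$
\sum_{a\geq0}\gamma_at^a=\lambda_t(e)\prod_{k\geq2}\lambda_{t^k}(u_k)^{-1}.
$$
The logarithm of this series is $\sum_jw_jt^j/j$, where $w_1=e$ and each $w_j$ is an integral
combination of the $\psi_n$. It follows that $\gamma_a$ has leading form $e^a/a!$, that
$a!\gamma_a\in\bZ[\psi_1,\psi_2,\dots]$, and that $\Delta^+\gamma_a=\sum_i\gamma_i\tn\gamma_{a-i}$.
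Also $\gamma_1=e$ and $\bar\gamma_a=\binom ta$. For $a\geq2$, the element $\gamma_a+u_a$ depends only on
$u_2,\dots,u_{a-1}$.

By (\ref{pro:basis}), the elements $\gamma_\ba=\prod_n\gamma_{a_n}\circ\partial_n$ form a basis of
$\Lambda_\bZ$. Let $P$ be their $\bN$-span. Then $P\circ\partial_n\subseteq P$, and
$\bar f(\bN)\subseteq\bN$ for $f\in P$. Moreover
\begin{equation}\label{eq:exact}
\Delta^+\gamma_\ba=\sum_{\bb\leq\ba}\gamma_\bb\tn\gamma_{\ba-\bb}.
\end{equation}
Consequently, if $|\ba|\geq2$, the coefficient of $\gamma_\ba$ in an element $f$ is also a coefficient of
$\Delta^+f-f\tn1-1\tn f$. This will reduce every positivity question to the coefficients of the
$\partial_n$, which we control through the $u_k$.

Let $H(d)$ be the following statement, which involves only $u_2,\dots,u_d$:
$$
\gamma_a\gamma_b\in P\ \ (a+b\leq d),\qquad
\gamma_a\circ\gamma_b\in P\ \ (a,b\geq1,\ ab\leq d),\qquad
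\Delta^\times\gamma_a\in P\tn P\ \ (a\leq d).
$$

\begin{lemma}\label{lem:H}
Assume $H(d)$, and let $f,g\in P$. If $\deg f+\deg g\leq d$, then $fg\in P$. If
$\deg f\cdot\deg g\leq d$, then $f\circ g\in P$.
\end{lemma}
\begin{proof}
The first claim is (\ref{lem:products}). For the second, we may assume $f$ and $g$ are nonconstant, and
we use induction on $\deg g$. By the first claim we may take $f=\gamma_a\circ\partial_n$. By
(\ref{eq:diff}) and (\ref{eq:exact}), the element $\partial_n\circ g$ lies in $P$, and its degree is at
most $\deg g$. So we may take $f=\gamma_a$. By the formula for $\Delta^+\gamma_a$, we may then assume
$g$ is a basis element.

If $g=\gamma_b\circ\partial_m$, the claim follows from $H(d)$. Otherwise $g=g_1g_2$ for basis elements
$g_1,g_2$ of smaller degree. Then $f\circ g=\sum(f'\circ g_1)(f''\circ g_2)$, where
$\Delta^\times\gamma_a=\sum f'\tn f''$ with $f',f''\in P$ of degree at most $a$. This lies in $P$ by
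induction.
\end{proof}

\begin{proposition}\label{pro:free}
The $u_k$ can be chosen so that $P$ is a model of $\Lambda_\bZ$ as a composition algebra.
\end{proposition}
\begin{proof}
$H(1)$ is clear. Assume $H(d-1)$. We will take $u_d=N\sum_{n\in V,\,n>1}\partial_n$, where $V$ is a large
finite truncation set and $N$ is a large integer chosen after $V$.

First let $f$ be $\gamma_a\gamma_b$ with $a+b=d$ and $a,b\geq1$, or $\gamma_a\circ\gamma_b$ with $ab=d$
and $a,b\geq2$. In the two cases, $\Delta^+f$ is respectively
$$
\sum_{i,j}\gamma_i\gamma_j\tn\gamma_{a-i}\gamma_{b-j}
\qquad\text{and}\qquad
\sum_{a_0+\dots+a_b=a}\ \prod_{i=0}^b\gamma_{a_i}\circ(\gamma_i\tn\gamma_{b-i}).
$$
Apart from $f\tn1$ and $1\tn f$, every term has degree less than $d$ in each factor. So it lies in
$P\tn P$ by (\ref{lem:H}), once we expand the plethysms with $0<i<b$ using
$\Delta^\times\gamma_{a_i}$. Therefore the coefficients of $f$ with $|\ba|\geq2$ are nonnegative. The
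coefficients of $1$ and $e$ are $\bar f(0)=0$ and $\bar f(1)\geq0$. Finally, $f$ is independent of
$u_d$, and $f=c(\gamma_d+u_d)+f_0$, where $c>0$ and $f_0$ has degree less than $d$ and is independent
of $u_d$. So the coefficients of the $\partial_n$ with $n>1$ are nonnegative for large $V$ and $N$.
Thus $f\in P$.

Now consider the coefficient of $\gamma_\ba\tn\gamma_\bb$ in $\Delta^\times\gamma_d$. We have
$$
(\Delta^+\tn\mathrm{id})\Delta^\times\gamma_d=
\sum_{i=0}^d\big(\gamma_i\circ(e\tn1\tn e)\big)\big(\gamma_{d-i}\circ(1\tn e\tn e)\big).
$$
The terms with $0<i<d$ lie in $P^{\tn3}$, by $H(d-1)$ and the closure under products in degree at most
$d$ just obtained. The other two terms have $1$ in the first or second factor. So the coefficient is
nonnegative if $|\ba|\geq2$, and by symmetry if $|\bb|\geq2$. By the counit laws, the only terms with a
factor $1$ or $e$ are $\gamma_d\tn e$ and $e\tn\gamma_d$.

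There remain the terms $\partial_m\tn\partial_n$ with $m,n>1$. Write $e^d/d!=\gamma_d+u_d-r$, where $r$
has degree less than $d$ and is independent of $u_d$. Then
$$
\Delta^\times\gamma_d=d!\,(\gamma_d+u_d-r)\tn(\gamma_d+u_d-r)+\Delta^\times r-\Delta^\times u_d .
$$
Take $V$ to contain all indices occurring in the expansions of $r$ and $\Delta^\times r$. By
(\ref{eq:mult}), the coefficient of $\partial_m\tn\partial_n$ is then $d!N^2+O(N)$ if $m,n\in V$, and
it is zero otherwise. This proves $H(d)$ for large $N$.

With all the $u_k$ so chosen, (\ref{lem:H}) shows that $P$ is closed under products and composition. It
remains to consider $\Delta^\times(\gamma_a\circ\partial_n)=\gamma_a\circ\Delta^\times\partial_n$. By
(\ref{eq:mult}), this is a sum of products of elements $\gamma_i\circ(\partial_c\tn\partial_{c'})$, and
these lie in $P\tn P$ because $\Delta^\times\gamma_i$ does.
\end{proof}

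\subsection{Proof of theorem B}
Let $n_E$ be the largest divisor of $n$ in $S$. Define a ring map $\pi\colon\Lambda_\bQ\to\LQ{S}$ by
$\psi_n\mapsto\psi_{n_E}$. It respects the coproducts, the counits and composition. It fixes
$\partial_n$ for $n\in S$ and kills the other $\partial_n$. Hence $\pi(\gamma_\ba)=0$ unless $\ba$ is
supported in $S$.

Put $\beta_a=(a!/D_a^S)\pi(\gamma_a)$. We claim that $\beta_a\in\Lambda_\bZ$. At a prime outside $E$,
this holds because $a!\gamma_a\in\bZ[\psi_1,\psi_2,\dots]$. At a prime $p\in E$, it holds because
$\Lambda_\bZ\tn\bZ_{(p)}$ is generated by the $d_p^{\circ j}\circ\partial_n$, each of which $\pi$ fixes
or kills. So $(\beta_a)$ is $S$-admissible.

Since $S/n=S$ for all $n\in S$, we obtain a basis $(\beta_\ba)$ of $\LZ{S}$, and each $\beta_\ba$ is a
positive integer multiple of $\pi(\gamma_\ba)$. Let $P_E$ be its $\bN$-span. Then $P_E\subseteq\pi(P)$.
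So products, composites and coproducts of elements of $P_E$ have nonnegative coordinates, by
(\ref{pro:free}). The coordinates are integers because these operations preserve $\LZ{S}$. The counit
conditions are inherited from $P$, and $e=\beta_1$. \qed

\section{Positive sequences of finite length}

For finite $S$ we do without the exact formula (\ref{eq:exact}). We construct a sequence over $\bR$ for
which the relevant inequalities are strict, and then approximate it by an integral one.

In this section $S\neq\{1\}$ is a finite truncation set. We write $\partial$ for the tuple
$(\partial_n)_{n\in S,\,n>1}$ and $\partial^\alpha$ for monomials in it. An element $f$ is
\emph{dominant} if $\bar f$ is a nonzero combination of the $(t)_i$ with nonnegative coefficients and
$\wt f\leq\deg\bar f$.

\begin{proposition}\label{pro:key}
Let $F$ be a finite set of dominant elements of $\LZ{S}$, and let $M\geq2$ be at least the degree of
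each of them. There are elements $\beta_0=1$, $\beta_1=e$, $\beta_2,\dots,\beta_M$ of $\LZ{S}$, with
$\wt\beta_a\leq a$ and $\bar\beta_a=(t)_a/D_a$, having the following properties. Put
$\beta_{a+M}=\beta_M\beta_a$ for all $a$, and let $C$ be the $\bQ_{\geq0}$-span of the elements
$\partial^\alpha\beta_a$. Then
\begin{enumerate}
\item $C$ is closed under multiplication;
\item $\Delta^+\beta_a$ and $\Delta^\times\beta_a$ lie in $C\tn C$ for $a\leq M$;
\item $F\subseteq C$.
\end{enumerate}
\end{proposition}

The proof is in (\ref{subsec:keyproof}). The next lemma will supply (1). It is Askey's induction
\cite{Askey} for three-term recurrences, applied to a longer recurrence which is repeated periodically.

\begin{lemma}\label{lem:askey}
Let $A$ be a sub-$\bN$-algebra of a ring. Suppose that elements $y$, $b_0=1,b_1,\dots,b_M$ and
$c_{a,k}$ of the ring satisfy
$$
yb_a=b_{a+1}+\sum_{k=0}^ac_{a,k}b_{a-k}\qquad(0\leq a<M).
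$$
Put $c_{a,k}=0$ for $k>a$, and suppose $c_{a,k}-c_{a-1,k}\in A$ for $0\leq k\leq a<M$. Put
$b_{a+M}=b_Mb_a$. Then $C=\sum_aAb_a$ is closed under multiplication.
\end{lemma}
\begin{proof}
We show by induction on $s$ that $b_ib_j$ and $b_ib_j-b_{i'}b_{j'}$ lie in $C$ whenever $i+j=i'+j'=s$
and $0\leq i'\leq i,j\leq j'\leq M$. The first assertion follows from the second, since the most
unbalanced pair $(i',j')$ has product $b_s$. By telescoping, the second reduces to the following
differences, where $a\leq n<M$ and $a+n+1=s$:
$$
b_{a+1}b_n-b_ab_{n+1}=\sum_{k=0}^n(c_{n,k}-c_{a,k})\,b_ab_{n-k}
+\sum_{k=0}^ac_{a,k}\,(b_ab_{n-k}-b_{a-k}b_n).
$$
The right side lies in $C$ by induction. Since $b_MC\subseteq C$, the lemma follows.
\end{proof}

\subsection{Frames}
We work in $\bR[y,\partial]$, where $y$ has weight $1$ and is primitive for $\Delta^+$. Put
$\pi_a^\tau=y(y-\tau)\cdots(y-(a-1)\tau)$. A \emph{frame} consists of a real number $\tau$ and
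polynomials $b_0,\dots,b_M$ such that $\wt b_a\leq a$ and $b_a|_{\partial=0}=\pi_a^\tau$. Frames are
parametrized by a finite-dimensional real vector space, with coordinates $\tau$ and the coefficients of
the monomials $y^i\partial^\alpha$, $\alpha\neq0$, in the $b_a$.

For $a\leq M$, the elements $\partial^\alpha b_i$ with $i+2|\alpha|\leq a$ form a basis of the
polynomials of weight at most $a$, and this basis varies continuously with the frame. Unless stated
otherwise, coefficients refer to it. We call $\partial^\alpha b_i$ \emph{mixed} if $\alpha\neq0$ and
\emph{pure} otherwise. Every frame satisfies a recurrence
\begin{equation}\label{eq:rec}
yb_a=b_{a+1}+a\tau b_a+\sum_{k=1}^ac_{a,k}b_{a-k}\qquad(0\leq a<M),
\end{equation}
where $c_{a,k}\in\bR[\partial]$ has no constant term and has degree at most $(k+1)/2$. Conversely, any
such $\tau$ and $c_{a,k}$ define a frame. Define polynomials $b_{a,j}$ by the following identity in an
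auxiliary variable $n$:
$$
b_a(ny,n\partial)=\sum_{j=0}^a(n)_j\,b_{a,j}(y,\partial).
$$
We call a frame \emph{strict} if it satisfies four conditions.
\begin{itemize}
\item[(S1)] For $1\leq k\leq a<M$, every monomial $\partial^\alpha$ with $1\leq|\alpha|\leq(k+1)/2$ has
positive coefficient in $c_{a,k}-c_{a-1,k}$. Here $c_{k-1,k}=0$.
\item[(S2)] For $a\leq M$, every mixed element of weight at most $a$ has positive coefficient in
$\pi_a^\tau$.
\item[(S3)] For $a\leq M$, every tensor of two nonconstant basis elements, not both pure and of total
weight at most $a$, has positive coefficient in $\Delta^+b_a$.
\item[(S4)] For $2\leq j\leq a\leq M$, every mixed element of weight at most $a$ has positive
coefficient in $b_{a,j}$.
\end{itemize}
Each condition defines an open set of frames.

\begin{lemma}\label{lem:strict}
There is a strict frame with $\tau=0$.
\end{lemma}
\begin{proof}
Put $z=\sum_{n\in S,\,n>1}\partial_n$, and first take $\tau=0$ and $c_{a,k}=z$ for all $1\leq k\leq a$.
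Running the recurrence for all $a$, we obtain
$$
G:=\sum_{a\geq0}b_at^a=\frac1{1-U},\qquad U=yt-\frac{zt^2}{1-t}.
$$
By (\ref{lem:askey}), products of the $b_a$ of total weight at most $M$ have nonnegative coefficients.
We now check (S2)--(S4). Note that $z^j$ involves every $\partial^\alpha$ with $|\alpha|=j$.

For (S2), expand $y^a$ using (\ref{eq:rec}). Each step either raises the index by $1$, or multiplies by
$z$ and lowers the index by any positive amount. If $j\geq1$ and $i+2j\leq a$, we can reach $z^jb_i$ by
$a-j$ raising steps followed by $j$ lowering steps.

For (S3), differentiate $1/(tG)=1/t-y+zt/(1-t)$ with respect to $t$. This gives
$$
G^2=\Big(\sum_{i\geq0}(i+1)b_it^i\Big)\sum_{j\geq0}\frac{z^jt^{2j}}{(1-t)^{2j}}.
$$
So for $w\geq1$, the coefficient of $t^w$ in $G(G-1)$ involves $b_w$, and every mixed element of weight
at most $w$, with positive coefficient. Since $U$ is primitive, we have
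$$
\Delta^+G=\frac{G\tn G}{1-(G-1)\tn(G-1)}=\sum_{m\geq0}G(G-1)^m\tn G(G-1)^m .
$$
All terms are nonnegative. Given a tensor as in (S3), say with mixed first factor, let $w$ be the weight
of its second factor. It occurs in the term $m=1$, by taking $t^{a-w}$ in the first factor and $t^w$ in
the second.

For (S4), we have
$$
G(ny,n\partial)-1=\frac{nU}{1-nU}=\sum_{m\geq1}n(n-1)^{m-1}(G-1)^m .
$$
The coefficient of $(n)_j$ in $n(n-1)^{m-1}$ is the Stirling number of the second kind $S(m-1,j-1)$. It
is nonnegative, and it is positive for $2\leq j\leq m$. The coefficient of $t^a$ in $(G-1)^a$ is $y^a$.
So (S4) follows from (S2).

Finally, replace $c_{a,k}$ by
$z+\varepsilon(a-k+1)\sum_{1\leq|\alpha|\leq(k+1)/2}\partial^\alpha$. Then (S1) holds for all
$\varepsilon>0$, and (S2)--(S4) persist for small $\varepsilon$.
\end{proof}

\subsection{Proof of proposition \ref{pro:key}}\label{subsec:keyproof}
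Fix a strict frame $(b_a^*)$ with $\tau=0$, and let $\lambda$ be a large integer. Start with the
elements of (\ref{lem:lift}), and add integral combinations of the monomials $e^i\partial^\alpha$ with
$\alpha\neq0$ and $i+2|\alpha|\leq a$. We obtain $\beta_a\in\LZ{S}$, with $\wt\beta_a\leq a$ and
$\bar\beta_a=(t)_a/D_a$, such that the coefficients of these monomials in $D_a\beta_a$ and in
$\lambda^ab_a^*(e/\lambda,\partial)$ differ by at most $D_a$. Put
$$
y=e/\lambda,\qquad b_a=\lambda^{-a}D_a\beta_a,\qquad \tau=1/\lambda .
$$
This is a frame. The error in the coefficient of $y^i\partial^\alpha$ in $b_a$ is at most
$D_a\lambda^{i-a}$, and $i\leq a-2$. So the frame tends to $(b_a^*)$ as $\lambda\to\infty$, and it is
strict for large $\lambda$.

Part (1) follows from (S1) and (\ref{lem:askey}), with $A=\bQ_{\geq0}[\partial]$ and $c_{a,0}=a\tau$.

For (3), let $f\in F$ have degree $a$. Then $f=\sum_{i\leq a}f_i\lambda^i\pi_i^\tau+g$, where
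$f_i\geq0$ and $f_a>0$, and where $g$ is a fixed combination of the monomials $e^i\partial^\alpha$ with
$\alpha\neq0$ and weight at most $a$. Each $\pi_i^\tau$ lies in $C$ by (S2). As $\lambda\to\infty$, the
coefficients of $\lambda^{-a}g$ tend to $0$, while the mixed coefficients of $\pi_a^\tau$ have positive
limits. So $f\in C$ for large $\lambda$.

For (2), let $a\geq 1$, and consider $\Delta^+b_a$ first. It has total weight at most $a$. The terms
with a constant factor are $b_a\tn1+1\tn b_a$. The terms with two pure factors are found by setting
$\partial=0$, and they are $\sum_i\binom aib_i\tn b_{a-i}$. All other coefficients are positive by (S3).

By (\ref{eq:mult}), the element $\Delta^\times b_a$ has weight at most $a$ in each factor. There are
three kinds of terms.

\emph{Both factors pure.} Up to positive scalars, the coefficients are those of $\binom{st}a$ in the
basis $\binom si\binom tj$. These are nonnegative, as one sees by sorting the $a$-element subsets of a
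product set according to their two projections.

\emph{One factor mixed and one pure.} Suppose the second is pure. Apply $f\mapsto\bar f(n)$ to the
second factor. This takes $\Delta^\times b_a$ to $b_a(ny,n\partial)$, and it takes $b_j$ to
$\lambda^{-j}(n)_j$. So the coefficient of $\partial^\alpha b_i\tn b_j$ is $\lambda^j$ times that of
$\partial^\alpha b_i$ in $b_{a,j}$. It is nonnegative, by (S4) and the equalities $b_{a,0}=0$ and
$b_{a,1}=b_a$.

\emph{Both factors mixed.} In the coordinates $y,\partial$ we have $\Delta^\times y=\lambda\,y\tn y$,
and $\Delta^\times\partial_n=O(\lambda)$ by (\ref{eq:mult}). The coefficients of $b_a$ are bounded, and
its leading form is $y^a$. Hence $\lambda^{-a}\Delta^\times b_a\to y^a\tn y^a$. By (S2) for the frame
$(b_a^*)$, these coefficients are positive for large $\lambda$. \qed

\section{Models for all truncation sets}

The purpose of this section is to prove theorem A.

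\subsection{The construction}\label{subsec:construction}
We define an integer $M_S$ and an $S$-admissible sequence $(\beta_a^S)$ for each finite $S$, by
induction on the size of $S$. For $S=\{1\}$, put $M_S=1$ and $\beta_a^S=e^a$. Otherwise let $F_S$ be
the finite set of composites
$$
\beta_a^{S'}\circ\beta_b^{S''},\qquad\text{where }\ S',S''\subsetneq S,\quad S'S''\subseteq S,\quad
1\leq a\leq M_{S'},\quad 1\leq b\leq M_{S''}.
$$
Such a composite is dominant. Indeed, it has weight at most $ab$, and its image in $\bQ[t]$ is a
positive multiple of $\binom{c\binom tb}{a}$ for a positive integer $c$. This polynomial has degree $ab$.
It counts $a$-element sets of $c$-coloured $b$-element subsets of a $t$-element set, and sorting these
by their union expands it nonnegatively in the $\binom ti$.

Choose $M_S\geq2$ to be divisible by every element of $S$ and at least the degree of every element of
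$F_S$. Let $(\beta_a^S)$ be given by (\ref{pro:key}). It is admissible because
$D_{a+M_S}=D_aD_{M_S}$. Define $\LN{S}$ to be the $\bN$-span of the basis (\ref{eq:basis}). By this
definition,
\begin{equation}\label{eq:shift}
\LN{S/n}\circ\partial_n\subseteq\LN{S}\qquad(n\in S).
\end{equation}
Every basis element is a product of the \emph{generators} $\beta_a^{S/n}\circ\partial_n$, where $n\in S$
and $1\leq a\leq M_{S/n}$. The counits take each generator into $\bN$, and the additive counit takes it
to $0$.

\begin{proposition}\label{pro:finite}
Let $S$ be finite.
\begin{enumerate}
\item $\LN{S}$ is a finitely presented sub-$\bN$-algebra of $\LZ{S}$.
\item If $S'\subseteq S$, then $\LN{S'}\subseteq\LN{S}$.
\item $\LN{S}$ is a model of $\LZ{S}$.
\item If $S'S''\subseteq S$, then $\LN{S'}\circ\LN{S''}\subseteq\LN{S}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The case $S=\{1\}$ is clear, as $\LN{S}=\bN[e]$. We proceed by induction on the size of $S$. Note that
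$S/n\subsetneq S$ for $n>1$.

(1): Let $A$ be the $\bN$-span of the $\beta_\ba$ with $a_1=0$. For $n>1$, it contains
$\LN{S/n}\circ\partial_n$, which is a semiring by induction. So $A$ is a semiring, by
(\ref{lem:products}), and it contains the $\partial_n$ with $n>1$. Therefore the $\bQ_{\geq0}$-span of
$\LN{S}$ is $A\cdot C$, where $C$ is as in (\ref{pro:key}), and it is closed under multiplication. An
element of $\LZ{S}$ with nonnegative coordinates lies in $\LN{S}$. So $\LN{S}$ is a semiring. For the
same reason it contains $F_S$, and both coproducts take the $\beta_a^S$ into $\LN{S}\tn\LN{S}$.

The elements $\beta^{S/n}_{M_{S/n}}\circ\partial_n$, for $n\in S$, generate a polynomial semiring. Over
it, $\LN{S}$ is a free module on the finitely many $\beta_\ba$ with $a_n<M_{S/n}$ for all $n$. The
multiplication table gives a finite presentation.

(2): Assume $S'\neq S$, and consider a generator $\beta_a^{S'/n}\circ\partial_n$. If $n=1$, it lies in
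$F_S$. If $n>1$, then $\LN{S'/n}\subseteq\LN{S/n}$ by induction, and (\ref{eq:shift}) applies.

(3): It remains to treat the coproducts of $f\circ\partial_n$, where $n>1$ and $f\in\LN{S/n}$. They are
$f\circ\Delta\partial_n$, and both elements $\Delta\partial_n$ lie in the semiring generated by the
$\partial_c\tn1$ and $1\tn\partial_c$ with $c\mid n$. By (2) and (\ref{eq:shift}), we have
$\LN{S/n}\circ\partial_c\subseteq\LN{S/c}\circ\partial_c\subseteq\LN{S}$. Now apply
(\ref{lem:closure}) to the model $\LN{S/n}$.

(4): If $S'=\{1\}$ or $S''=\{1\}$, this follows from (1)--(3) and (\ref{lem:closure}). Otherwise $S'$ and
$S''$ are both proper subsets of $S$, because $S$ is finite. By (\ref{lem:closure}), and since
$f\mapsto f\circ g$ is a ring map, it is enough to consider generators $f\in\LN{S'}$ and
$g\in\LN{S''}$. Write $f=f_0\circ\partial_n$ and $g=g_0\circ\partial_m$ as in
(\ref{subsec:construction}). If $n=m=1$, then $f\circ g\in F_S$.

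Suppose $m>1$. Then $S'(S''/m)\subseteq S/m$. So $f\circ g_0\in\LN{S/m}$ by induction, and
$f\circ g\in\LN{S}$ by (\ref{eq:shift}).

Suppose $n>1$, and let $p$ be a prime factor of $n$. Then $f=f_1\circ\partial_p$ with
$f_1\in\LN{S'/p}$. By (\ref{eq:diff}), we have $\partial_p\circ g=\sum g'\cdot(g''\circ\partial_p)$.
Here we can take $g',g''\in\LN{S''}$, because the additive counit kills all basis elements other than
$1$. Since $(S'/p)S''\subseteq S/p$, induction gives $\LN{S'/p}\circ\LN{S''}\subseteq\LN{S/p}$. Hence
$\LN{S'/p}\circ g'$ and $\LN{S'/p}\circ(g''\circ\partial_p)$ are contained in $\LN{S}$, by (2) and
(\ref{eq:shift}). By (\ref{lem:closure}), so is $f\circ g=f_1\circ(\partial_p\circ g)$.
\end{proof}

\subsection{Proof of theorem A}
For finite sets, this is (\ref{pro:finite}). For infinite $S$, let $\LN{S}$ be the union of the
$\LN{S'}$ over the finite truncation sets $S'\subseteq S$. It is a filtered union of free modules and
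hence flat. The conditions for being a model, and properties (1) and (2), pass to the union. \qed

\subsection{Remark: $\Lambda_\bN$ is not a maximal flat model}
Question 6 of \cite{B} asks, among other things, whether the monomial model
$\Lambda_\bN=\bigoplus\bN m_\lambda$ is maximal. It is not. For a partition $\lambda$ with $\ell$
parts, there is the standard formula
$$
c_\lambda m_\lambda=\sum_\rho\prod_{B\in\rho}(-1)^{|B|-1}(|B|-1)!\;\psi_{\lambda_B}.
$$
Here $c_\lambda$ is a positive integer, $\rho$ runs over the set partitions of $\{1,\dots,\ell\}$, and
$\lambda_B=\sum_{i\in B}\lambda_i$. Let $g_\lambda$ be the same sum with $\psi_{\lambda_B}$ replaced by
$e$ for the blocks of size one. It has weight at most $\ell$, and $\bar g_\lambda=(t)_\ell$. So it is
dominant, and
$$
c_\lambda m_\lambda=\sum_{J\subseteq\{1,\dots,\ell\}}g_{\lambda\setminus J}\prod_{j\in J}(\psi_{\lambda_j}-e).
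$$
In (\ref{subsec:construction}) we are free to enlarge $F_S$ by finitely many dominant elements. For
$S=\{1,\dots,k\}$, add the $g_\lambda$ with $|\lambda|\leq k$. The resulting flat composition model of
$\Lambda_\bZ$ contains every $m_\lambda$, and it also contains $\psi_2-\psi_1\notin\Lambda_\bN$.

\section{Number fields}

\subsection{Notation}
We use three standard facts about $\Lambda_{\sO_K,E}$, for which see \cite[\S1]{BI}. It is a subring of
the polynomial ring over $K$ on the composites of the Frobenius operators $\psi_\gp$, $\gp\in E$. It
contains $c(e^q-\psi_\gp)$ for $c\in\gp^{-1}$, where $q=|\sO_K/\gp|$. And it acts on $\sO_K$, with each
$\psi_\gp$ acting as the identity. So $f$ acts on $\sO_K$ through a polynomial $\bar f\in K[t]$.

A model $P$ over $\sO_+$ is in particular a co-$\sO_+$-algebra object in $\sO_+$-algebras
\cite[3.2, 3.5, 3.7]{B}, and its image spans $\Lambda_{\sO_K,E}$ over $\sO_K$. For $f\in P$, we write
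$\bar f$ for the polynomial attached to its image. The co-$\sO_+$-algebra structure gives
$\bar f(\sO_+)\subseteq\sO_+$. It also gives $\bar f(st)=\sum_i\bar g_i(s)\bar h_i(t)$, where
$\Delta^\times f=\sum_ig_i\tn h_i$ with $g_i,h_i\in P$.

\subsection{Proof of theorem C}
If $T=\emptyset$, then $\sO_+=\sO_K$ and there is nothing to prove. If $E=\emptyset$, then $\sO_+[e]$
is a model. If $K=\bQ$ and $T\neq\emptyset$, use theorem B.

Now suppose that $K\neq\bQ$, that $\sigma\in T$, that $\gp\in E$, and that $P$ is a model. Since $K$ has
a real place and is not $\bQ$, Dirichlet's theorem gives a unit of infinite order. Let $\eta$ be its
square. Then $\eta^n\in\sO_+$ for all $n\in\bZ$, and $\sigma(\eta)\neq1$. For $f\in P$, we have
$$
\bar f(1)=\sum_i\bar g_i(\eta^n)\,\bar h_i(\eta^{-n})\qquad(n\in\bZ).
$$
Every term is nonnegative under $\sigma$, and so every term is bounded under $\sigma$ independently of
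$n$. Hence each Laurent polynomial $\bar g_i(t)\bar h_i(t^{-1})$ is constant. If it is nonzero, then
$\bar g_i$ is a monomial, and its coefficient $\bar g_i(1)$ lies in $\sO_K$. Therefore
$$
\bar f(t)=\sum_i\bar g_i(t)\bar h_i(1)\in\sO_K[t].
$$
It follows that $\bar f\in\sO_K[t]$ for every $f\in\Lambda_{\sO_K,E}$. This fails for
$f=c(e^q-\psi_\gp)$ with $c\in\gp^{-1}\setminus\sO_K$. \qed

\section{An obstruction to Teichm\"uller lifts}\label{sec:teich}

In this section, degree refers to the usual grading, and we regard elements of $\Lambda_\bZ$ as
functions of variables $x_1,x_2,\dots$. A flat model $P$ \emph{has Teichm\"uller lifts} if
$f(t,0,0,\dots)\in\bN[t]$ for all $f\in P$. This holds if $P\subseteq\Lambda_\bN$. It also holds if $P$
is spanned by homogeneous elements, by the counit condition. Assume from now on that $P$ is a flat model
of $\LZ{S}$ with Teichm\"uller lifts. For $f$ of degree $n$, let $\xi(f)$ be the coefficient of
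$\psi_1^n$ in its expansion in power sums.

\begin{lemma}\label{lem:graded}
We have $P\subseteq\Lambda_\bN$, and $P=\bigoplus_nP_n$ is free on a homogeneous basis. Moreover
$\xi\geq0$ on $P_n$, and every basis element $b\in P_n$ with $\xi(b)>0$ occurs in $e^n$.
\end{lemma}
\begin{proof}
Evaluating the second factor of $\Delta^\times f$ at $(t,0,\dots)$ shows that the homogeneous components
of $f\in P$ lie in $P$. Evaluating the factors of an iterated $\Delta^+$ at the points $(x_i,0,\dots)$
shows that $P\subseteq\Lambda_\bN$. So every element of $P$ is a sum of indecomposable ones. Since $P$
is a filtered colimit of free modules, any two decompositions of an element have a common refinement.
Hence the indecomposable elements form a basis. In particular, $P_1=\bN e$.

The number $n!\,\xi(f)$ is the coefficient of $m_{1^n}$ in $f$, so $\xi\geq0$ on $P_n$. Let $\varphi$ be
the coordinate function of $b$. Since monomials in the power sums are group-like,
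$(\xi\tn\varphi)(\Delta^\times f)=\xi(f)\varphi(e^n)$. Suppose $\varphi(e^n)=0$. As
$\xi\geq\xi(b)\varphi\geq0$ on $P_n$, the function $(\varphi\tn\varphi)\Delta^\times$ vanishes on $P_n$,
and hence on its linear span. Evaluating on monomials in the power sums gives $\varphi=0$, which is
absurd.
\end{proof}

\begin{lemma}\label{lem:low}
Let $S=\{1,2,q\}$, with $q$ an odd prime. The basis of $P_2$ is $\{\psi_2,e_2\}$ or $\{h_2,e_2\}$. In
the second case, let $\omega$ be the involution $\psi_k\mapsto(-1)^{k-1}\psi_k$. Then for $f\in P_q$,
the coefficient of $m_\lambda$ in $\omega f$ is nonnegative for all $\lambda\neq(q)$.
\end{lemma}
\begin{proof}
We have $e^2=m_2+2m_{11}$. If only one basis element occurs in it, then that element is $e^2$, and the
other is $m_2$ by (\ref{lem:graded}). But these do not form a $\bZ$-basis. So both occur. One of them
must then be $m_{11}=e_2$, and the other is $m_2$ or $m_2+m_{11}$.

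Assume $h_2$ is a basis element. Let $s(f)=(\omega f)(1,0,\dots)$. By iterating $\Delta^+$, it is enough
to show that $s\geq0$ on $P_n$ for $n<q$. This is clear for $n\leq2$. Let $n=2m+r\geq3$, with
$r\in\{0,1\}$, and use induction. The elements $B_j=e^rh_2^{m-j}e_2^j$, for $0\leq j\leq m$, lie in
$P_n$. They form a $\bZ$-basis of the degree $n$ part of $\LZ{S}$, and $s(B_j)=\delta_{jm}$.

The degree of $B_j$ in $x_1$ is $n-j$. Since $P\subseteq\Lambda_\bN$, any summand of $B_m$ in $P$ has
degree at most $n-m$ in $x_1$, and so is an integer multiple of $B_m$. Hence $B_m$ belongs to the basis
of $P$. The function $L(f)=s(\partial f/\partial\psi_1)$ is nonnegative on $P_n$ by induction, because
$e\tn\partial f/\partial\psi_1$ is the component of $\Delta^+f$ of bidegree $(1,n-1)$. We have
$$
L(B_m)=m+r\geq2,\qquad L(B_{m-1})=1,\qquad L(B_j)=0\quad(j<m-1).
$$
So $B_m$ does not occur in $B_j$ for $j<m$. Therefore $s$ is the coordinate function of $B_m$ in the
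basis of $P_n$, and it is nonnegative.
\end{proof}

\subsection{Proof of theorem D}
Let $S=\{1,2,q\}$ with $q=2m+1\geq11$. Write each $f\in\LZ{S}$ of degree $q$ as
$G(\psi_1,\psi_2)+c(f)\psi_q$. We will show that $c(b)\in\bZ$ for every basis element $b$ of $P_q$. This
is a contradiction, since $c(\theta_q)=1/q$.

First suppose $\xi(b)=0$. Write $b=g+k\theta_q$, with $g\in\bZ[e,e_2]$ and $k\in\bZ$. Then
$k/q=\xi(g)\in\bZ[1/2]$. So $c(b)=k/q$ is an integer.

Next, say that $f$ has property $(*)$ if $m_{q-1,1}$, $m_{q-2,2}$ and $m_{q-2,1,1}$ do not occur in it.
This implies $c(f)\in\bZ$. Indeed, put $x_1=1$, and expand $f$ to second order in the other variables.
Property $(*)$ forces both first partial derivatives of $G$ to vanish at $(1,1)$. Euler's identity then
gives $G(1,1)=0$, and so $c(f)=f(1,0,\dots)\in\bZ$.

Now suppose $\xi(b)>0$. Let $\{a,e_2\}$ be the basis of $P_2$. By (\ref{lem:graded}), the element $b$
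occurs in $e^q=e(e^2)^m$, and hence in $B=e\,a^{m-j}e_2^j$ for some $j$. If $j\geq3$, then $B$ has
property $(*)$. So $b$ has it too, because $P\subseteq\Lambda_\bN$. If $a=\psi_2$, this case always
applies, since $\xi(B)\geq\xi(b)>0$ forces $j=m$.

In the remaining case, $a=h_2$ and $m-j\geq3$. Then $\omega B=e\,e_2^{m-j}h_2^j$ has property $(*)$. By
(\ref{lem:low}) applied to $b$ and $B-b$, so does $\omega b$. Hence $c(b)=c(\omega b)\in\bZ$. \qed

\subsection{What remains}
We have constructed free models when $S$ is finite and when $SS=S$. For the other infinite truncation
sets, we have proved only that flat models exist.

\begin{question}
Does every $\LZ{S}$ have a model which is free as an $\bN$-module? Can all the models in theorem A be
taken to be free at once?
\end{question}

\end{document}
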